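\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Short Proof of Convergence on KM Metrics]{A Short Proof of Convergence
for Generalized Lagrangian Mean Curvature Flows on Kim-McCann Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya, Warren, and Weser proved that generalized mean curvature flow in a
Kim-McCann manifold preserves compact spacelike Lagrangians. They also proved
that, under positive cross-curvature, a flow which keeps away from the cut locus
exists for all time and converges exponentially to a calibrated submanifold. We
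give short proofs of both results, based on two observations. In coordinates
where the cost is bilinear up to fourth order, the slope estimate reduces to one
commutation identity. Moreover, the exponential of minus twice the Lagrangian
angle solves a heat equation in divergence form with respect to a fixed measure,
so the Poincar\'e inequality gives exponential convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kim-McCann \cite{KM} attached to a transport cost on $M\times\bar M$ a metric of
signature $(n,n)$, whose curvature encodes the regularity condition of
Ma-Trudinger-Wang \cite{MTW}. Kim-McCann-Warren \cite{KMW} then showed that a
conformal multiple of this metric makes the graphs of optimal maps calibrated.
Recently, Bhattacharya-Warren-Weser \cite{BWW} brought the generalized mean
curvature flow of Behrndt \cite{B1} and Smoczyk-Wang \cite{SW} into this setting,
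and used it to deform immersed spacelike Lagrangians into calibrated ones.

The purpose of this paper is to give simpler proofs of their two main theorems,
which we now state. The terminology is explained in Section \ref{sec:bg}.
Throughout, $N$ is the complement of the cut locus in $M\times\bar M$, the
manifold $L$ is compact without boundary, and all data are smooth. The last two
conventions are also used in \cite{BWW}, where one integrates by parts on $L$
and estimates derivatives of every order.

\begin{theorem}\label{thm:1}
Every spacelike Lagrangian immersion $F_0:L\to N$ can be evolved for a short
time by generalized mean curvature flow. The flow is unique up to
reparametrization, and it remains Lagrangian for as long as it exists.
\end{theorem}

The main theorem is the following (\cite[Theorems 1.2 and 4.1]{BWW}).

\begin{theorem}\label{thm:2}
Let $F:L\times[0,t_*)\to N$ be a generalized mean curvature flow of spacelike
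Lagrangian immersions. Suppose that its image lies in a compact set $Z\subset N$
on which the cross-curvature is positive. Reparametrize so that the
$M$-component of $F$ is independent of time. Then:
\begin{enumerate}
\item[(i)] the induced metrics are uniformly equivalent, and each derivative of
$F$ is bounded on $L\times[0,t_*)$;
\item[(ii)] if $t_*<\infty$, the flow extends smoothly past $t_*$;
\item[(iii)] if $t_*=\infty$, the flow converges exponentially in every $C^k$ to
a stationary spacelike Lagrangian immersion, each component of which is
calibrated in the Kim-McCann-Warren metric.
\end{enumerate}
\end{theorem}

In particular, a maximal flow that never leaves $Z$ exists for all time. As in
\cite{BWW}, the cost need only be defined locally, the immersion need not be a
single-valued graph, and no global potential is assumed.

In \cite{BWW}, the Lagrangian condition is preserved by an energy estimate on
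totally real submanifolds. The slope is bounded by evolving an auxiliary ambient
metric, following Brendle-L\'eger-McCann-Rankin \cite{BLMR}, and convergence
comes from a Li-Yau inequality. We replace these steps as follows.

First, we change coordinates on \emph{both} factors, so that
$c=-x\cdot\bar x+O(|x|^2|\bar x|^2)$. At the origin, the induced metric of a
Lagrangian graph then agrees with a Hessian to first order, and the discrepancy
at second order is exactly the curvature term. This identifies the flow with a
scalar equation, which gives Theorem \ref{thm:1}. It also gives the slope
estimate after a few lines of computation.

Second, in place of the Lagrangian angle $\theta$ we use $\varphi=e^{-2\theta}$.
It satisfies $\rho\,\varphi_t=\partial_i(\rho g^{ij}\varphi_j)$, where the
density $\rho$ does not move. Exponential decay is then the usual $L^2$ estimate
for a heat equation.

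The only substantial outside results we need are short-time existence for a
scalar parabolic equation and the Evans-Krylov and Schauder estimates. No result
of \cite{BWW}, \cite{BLMR}, or \cite{KSW} is used.

\subsection{Relation to Earlier Work}
The scalar equation is that of Kim-Streets-Warren \cite{KSW}, who proved
long-time existence and convergence when there is a global potential. Its
relation to the geometric flow is noted in \cite[Section 5]{BWW}. Our slope
estimate is the maximum principle argument of \cite{MTW,KSW}. The gain is that
our coordinates remove the terms containing third derivatives of the cost, which
there have to be tracked and cancelled. These coordinates are the analogue of
Bochner's coordinates in K\"ahler geometry and are familiar in optimal transport
\cite{LTW,FKM}; one of the two factors is normalized in a similar way in
\cite{BWW}. Constructing a Lagrangian flow from a scalar equation in a
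Lagrangian neighborhood is a known device, used for generalized flows by Behrndt
\cite{B1,B2}.

The divergence structure of the linearized equation appears in \cite{KSW}, but
exponential convergence is obtained there, and in Abedin-Kitagawa \cite{AK}, from
a Li-Yau inequality. Our energy argument is modeled on Cao's for the
K\"ahler-Ricci flow \cite{Cao}. For the quadratic cost, a related entropy
argument is due to Deb-Kim-Pal-Schiebinger \cite{DKPS}.

\subsection{Organization}
Section \ref{sec:bg} fixes notation and constructs the coordinates. Section
\ref{sec:short} proves Theorem \ref{thm:1}. Section \ref{sec:est} contains the
heat equation and the slope estimate, and Section \ref{sec:conv} completes the
proof of Theorem \ref{thm:2}.

\section{Geometric Preliminaries}\label{sec:bg}

\subsection{Kim-McCann Metrics}
Let $M$ and $\bar M$ be $n$-manifolds, and let
$N=(M\times\bar M)\setminus\mathscr C$ be the complement of a closed set
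$\mathscr C$, the \emph{cut locus}. A \emph{Kim-McCann metric} on $N$ is a
pseudo-Riemannian metric which locally has the form
\[
h=-\tfrac12\,c_{i\bar s}\,(dx^i\otimes d\bar x^s+d\bar x^s\otimes dx^i).
\]
Unbarred and barred subscripts denote derivatives in $x$ and $\bar x$. On a
product of balls, the \emph{local cost} $c$ is unique up to adding a function of
$x$ and a function of $\bar x$. The symplectic form is
$\omega=h(K\cdot,\cdot)$, where $K=I\oplus(-I)$.

The para-holomorphic volume form $\Omega$ of \cite{BWW} amounts to a pair of
volume forms $\rho(x)dx$ and $\bar\rho(\bar x)d\bar x$, with
$\det(-c_{i\bar s})>0$ in the charts they orient. Orientations matter only for
the calibration at the very end. Until then we allow arbitrary charts and treat
$\rho,\bar\rho$ as positive densities. Set
\[
\psi=\tfrac1{2n}\big(\ln\rho+\ln\bar\rho-\ln|\det c_{i\bar s}|\big).
\]
The \emph{Kim-McCann-Warren metric} is $e^{2\psi}h$. We write $\hat\nabla$ and
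$\hat R$ for the connection and curvature of $h$.

\begin{definition}
A family of spacelike immersions $F$, with mean curvature vector $\vec H$, moves
by \emph{generalized mean curvature flow} if
\begin{equation}\label{gmcf}
(\partial_tF)^\perp=\vec H-n(\hat\nabla\psi)^\perp .
\end{equation}
\end{definition}

\begin{definition}
The \emph{cross-curvature is positive} on $Z$ if
$\hat R(\xi,\bar\xi,\xi,\bar\xi)>0$ at each point of $Z$, for all nonzero
$\xi\in TM$ and $\bar\xi\in T\bar M$ with $h(\xi,\bar\xi)=0$.
\end{definition}

This is condition (A3) of \cite{MTW}, since by \cite[Lemma 4.1]{KM}
\begin{equation}\label{cross}
2\hat R(\xi,\bar\xi,\xi,\bar\xi)
=\big(-c_{ij\bar k\bar l}+c_{ij\bar p}\,c^{\bar pq}\,c_{q\bar k\bar l}\big)
\xi^i\xi^j\bar\xi^k\bar\xi^l .
\end{equation}

\subsection{Spacelike Lagrangian Graphs}
Let $F=(\pi,T):L\to N$ be a spacelike immersion. Vectors tangent to $\bar M$ are
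null, so $\pi:L\to M$ is a local diffeomorphism. As $L$ is compact, $\pi$ covers
its image. We fix a Riemannian metric $m$ on $M$, pull back $m$, $\rho$, and
coordinate balls to $L$, and write $F(x)=(x,T(x))$.

Put $W_{ij}=-c_{i\bar s}(x,T)T^s_j$. The induced metric
$g_{ij}=h(F_i,F_j)$ is the symmetric part of $W$, and $\omega(F_i,F_j)$ is its
antisymmetric part. Hence $F$ is Lagrangian exactly when the form
$-c_i(x,T)dx^i$ is closed. In that case there is locally a potential $u$ with
\begin{equation}\label{pot}
Du=-D_xc(x,T),\qquad g_{ij}=-c_{i\bar s}T^s_j=u_{ij}+c_{ij}(x,T).
\end{equation}
For a Lagrangian graph, define global functions on $L$ by
\[
\varphi=\frac{\bar\rho(T)\,|\det DT|}{\rho},\qquad f=\ln\varphi .
\]
The Lagrangian angle of \cite{BWW} is $\theta=-f/2$. By \eqref{pot},
\begin{equation}\label{f}
f=\ln\det g+B(x,T),\qquad B=\ln\bar\rho-\ln\rho-\ln|\det c_{i\bar s}| .
\end{equation}

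\subsection{Special Coordinates}

\begin{lemma}\label{lem:coord}
Let $(x_0,\bar x_0)\in N$, and let $e_1,\dots,e_n$ be an $m$-orthonormal basis of
$T_{x_0}M$. There are coordinates $x,\bar x$ centered at $x_0,\bar x_0$, with
$\partial_{x^i}=e_i$ at $x_0$, and a local cost such that
\begin{equation}\label{normal}
c(x,\bar x)=-x\cdot\bar x+x^ix^j\bar x^k\bar x^l\,q_{ijkl}(x,\bar x)
\end{equation}
with $q_{ijkl}$ smooth.

For base points in a compact set $Z$, these coordinates exist on a set
$\{|x|,|\bar x|\le r_0\}$ of fixed size, on which $\|(c_{i\bar s})+I\|\le\frac12$.
The transition maps to and from a fixed finite atlas, and hence $c$, $m$,
$\ln\rho$, $\ln\bar\rho$, have uniformly bounded derivatives of each order.
\end{lemma}

\begin{proof}
Replacing $c$ by $c(x,\bar x)-c(x,\bar x_0)-c(x_0,\bar x)+c(x_0,\bar x_0)$, we may
assume that $c$ vanishes when $x=x_0$ or $\bar x=\bar x_0$. Let $\bar e_j$ be the
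basis of $T_{\bar x_0}\bar M$ with $2h(e_i,\bar e_j)=\delta_{ij}$, and set
\[
x^i=-D_{\bar x}c(\,\cdot\,,\bar x_0)[\bar e_i],\qquad
\bar x^i=-D_xc(x_0,\,\cdot\,)[e_i].
\]
The differentials of these functions at the base point are dual to $e_i$ and
$\bar e_i$, so they are coordinates. By construction,
\begin{equation}\label{axes}
D_{\bar x}c(x,0)=-x,\qquad D_xc(0,\bar x)=-\bar x .
\end{equation}
Thus $c+x\cdot\bar x$ and its first derivatives vanish on $\{x=0\}$ and on
$\{\bar x=0\}$. Taylor's formula in each variable gives \eqref{normal}. The
construction depends smoothly on the base point and the basis, which range over
a compact set. Uniformity therefore follows from the inverse function theorem.
\end{proof}

We call these \emph{special coordinates}. At their origin all third derivatives
of $c$ vanish, and so do the Christoffel symbols of $h$ and the gradient of
$\det c_{i\bar s}$. If the cross-curvature is positive on $Z$, then
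\eqref{cross} and compactness provide $\kappa>0$ such that, for every base point
in $Z$ and every basis,
\begin{equation}\label{kappa}
c_{ii\bar1\bar1}(0,0)\le-\kappa\qquad(i\neq1).
\end{equation}

\begin{lemma}\label{lem:jets}
Let $T$ be a Lagrangian graph through the origin of special coordinates. At
$x=0$,
\begin{gather}
T^i_j=g_{ij},\qquad T^k_{ij}=\partial_kg_{ij},\label{first}\\
\partial_k\partial_lg_{ij}=u_{ijkl}+c_{ij\bar p\bar q}\,T^p_kT^q_l .\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Since $T=O(|x|)$, substituting \eqref{normal} into \eqref{pot} gives
\[
T=Du+O(|x|^3),\qquad
g_{ij}=u_{ij}+\tfrac12c_{ij\bar p\bar q}(0,0)\,T^pT^q+O(|x|^3).
\]
Differentiate at most twice at the origin.
\end{proof}

\section{Short-time Existence and the Lagrangian Condition}\label{sec:short}

Let $F=(\pi_t,T)$ solve \eqref{gmcf}. Composing $F$ with the flow of the vector
field $-(d\pi_t)^{-1}\partial_t\pi_t$ on $L$ makes $\pi_t$ constant in time and
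preserves \eqref{gmcf}. We use this parametrization from now on, so that
$\partial_tF=(0,T_t)$.

\begin{proposition}\label{prop:vert}
Equation \eqref{gmcf} is equivalent to a system
\begin{equation}\label{sys}
T^s_t=g^{ij}T^s_{ij}+b^s(x,T,DT)
\end{equation}
with $b$ smooth. At any time when the graph is Lagrangian, this system reads
\begin{equation}\label{vert}
-c_{i\bar s}(x,T)\,T^s_t=f_i .
\end{equation}
\end{proposition}

\begin{proof}
The kernel of the map $\sigma(\xi,\bar\xi)=\bar\xi-DT\,\xi$ is the tangent space
of the graph. So two vectors have the same normal part exactly when they have the
same image under $\sigma$, and \eqref{gmcf} becomes
\[
T_t=\sigma\big(g^{ij}\hat\nabla_{F_i}F_j\big)-\sigma(n\hat\nabla\psi).
\]
This has the form \eqref{sys}, because
$\hat\nabla_{F_i}F_j=(0,T_{ij})+\hat\Gamma(F_i,F_j)$.

Equation \eqref{vert} is independent of coordinates, so we may check it at the
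origin of special coordinates. There $\hat\Gamma=0$, $-c_{i\bar s}=\delta_{is}$,
and $n\hat\nabla\psi=(D\ln\bar\rho,\,D\ln\rho)$. Using \eqref{first}, the symmetry
of $DT$, and \eqref{f}, we find
\[
T^k_t=g^{ij}\partial_kg_{ij}-(\ln\rho)_k+T^s_k(\ln\bar\rho)_{\bar s}=f_k .\qedhere
\]
\end{proof}

We use the following standard fact (cf. \cite[Section 4]{KSW}). If
$\mathcal F(x,dv,\nabla^2v)$ is a smooth scalar operator on a closed manifold,
defined for $v$ near $0$ in $C^2$ and elliptic at $v=0$, then $v_t=\mathcal F$,
$v(\cdot,0)=0$, has a smooth solution for a short time.

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $x\in L$ and $\bar x$ near $T_0(x)$, let
\[
P(x,\bar x)=D_xc(x,T_0(x))-D_xc(x,\bar x)\in T_x^*L .
\]
This does not depend on the choice of local cost, so it is defined along all of
$L$. The map $P(x,\cdot)$ has a smooth local inverse $Y(x,\cdot)$ with
$Y(x,0)=T_0(x)$.

\emph{Existence.} For a function $v$ on $L$ that is small in $C^2$, set
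$T=Y(x,dv)$. If $u_0$ is a local potential for $T_0$, then $u_0+v$ is one for $T$.
So $T$ is Lagrangian, and it is spacelike by continuity. By \eqref{pot} and
\eqref{f}, its function $f$ is a second order operator $\mathcal F$ applied to
$v$, whose linearization at $v=0$ has principal part
$g_0^{ij}\partial_i\partial_j$. Solve $v_t=\mathcal F$ with $v(\cdot,0)=0$.
Differentiating $P(x,T)=dv$ in time gives \eqref{vert}. We have thus produced a
solution of \eqref{gmcf} that is Lagrangian.

\emph{Uniqueness.} Take two solutions of \eqref{sys} starting at $T_0$, not
assumed Lagrangian. For a short time, each is described by the one-form
$p=P(x,T)$, which solves a system
$p_t=g^{ij}(x,p,\nabla p)\nabla_i\nabla_jp+\tilde b(x,p,\nabla p)$. Here $\nabla$
is the connection of $m$. The difference $\eta$ of the two forms satisfies
$|\eta_t-g^{ij}\nabla_i\nabla_j\eta|\le C(|\eta|+|\nabla\eta|)$, where $g$ belongs
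to the first solution. Absorbing the gradient term gives
\[
(\partial_t-g^{ij}\nabla_i\nabla_j)|\eta|^2\le C'|\eta|^2,
\]
and $\eta=0$ by the maximum principle.

Consequently, every solution which is Lagrangian at one time coincides with the
Lagrangian solution just constructed for a little longer. Being Lagrangian and
agreeing with another solution are both closed conditions in time, so both
persist on the whole interval of existence.
\end{proof}

Suppose now that a Lagrangian flow stays in a product chart over a ball during
some time interval. Choose the potential $u$ at one time, and extend it by
\begin{equation}\label{ut}
u_t=f .
\end{equation}
By \eqref{vert}, the relations \eqref{pot} then hold throughout the interval.

\section{A Priori Estimates along the Flow}\label{sec:est}

For the rest of the paper we assume the hypotheses of Theorem \ref{thm:2}.

\subsection{A Heat Equation for the Jacobian}

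\begin{proposition}\label{prop:heat}
Along the flow,
\begin{equation}\label{heat}
\rho\,\varphi_t=\partial_i\big(\rho\,g^{ij}\varphi_j\big).
\end{equation}
In particular, $\int_L\varphi\,\rho$ is constant, and $\varphi$ stays between its
initial minimum and maximum.
\end{proposition}

\begin{proof}
Let $X^i=g^{ij}f_j$. By \eqref{pot} and \eqref{vert}, $T_t=DT\,X$. Hence the time
derivative of the density $T^*\bar\rho=\varphi\rho$ is its Lie derivative along
$X$. That is,
\[
\partial_t(\varphi\rho)=\partial_i(\varphi\rho X^i)
=\partial_i(\rho g^{ij}\varphi_j).
\]
The last two assertions follow by integration and by the maximum principle.
\end{proof}

Together with \eqref{f} and the compactness of $Z$, this gives a constant $C_0$
such that
\begin{equation}\label{det}
|f|\le C_0,\qquad C_0^{-1}\le\frac{\det g}{\det m}\le C_0 .
\end{equation}

\subsection{The Slope Estimate}

\begin{proposition}\label{prop:slope}
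There is a constant $\Lambda$, depending only on $Z$, the ambient data, and
$F_0$, such that on $L\times[0,t_*)$
\[
C_0^{-1}\Lambda^{1-n}\,m\le g\le\Lambda\, m .
\]
\end{proposition}

\begin{proof}
By \eqref{det}, it suffices to prove the upper bound. Take $\Lambda\ge1$ with
$g<\Lambda m$ at $t=0$, and suppose that this inequality first fails at
$(x_0,t_0)$. Choose special coordinates at $F(x_0,t_0)$ in which, at that point,
\[
g_{ij}=T^i_j=\lambda_i\delta_{ij},\qquad \Lambda=\lambda_1\ge\lambda_i>0 .
\]
Below, $C$ denotes constants independent of $\Lambda$ and $(x_0,t_0)$.

The function $\Lambda m_{11}-g_{11}$ is nonnegative for $t\le t_0$ and vanishes at
$(0,t_0)$. At this point, therefore,
\begin{equation}\label{touch}
\partial_tg_{11}\ge0,\qquad |\partial_kg_{11}|\le C\Lambda,\qquad
\partial_i^2g_{11}\le C\Lambda .
\end{equation}
Since $c_{11\bar s}(0,0)=0$, equations \eqref{pot} and \eqref{ut} give
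$\partial_tg_{11}=f_{11}$. Now differentiate \eqref{f} twice. By \eqref{first} and
\eqref{touch}, $|T^k_{11}|=|\partial_kg_{11}|\le C\Lambda$, so the term $B(x,T)$
contributes at most $C\Lambda^2$. By the concavity of $\ln\det$,
\begin{equation}\label{f11}
0\le f_{11}\le\sum_i\frac{\partial_1^2g_{ii}}{\lambda_i}+C\Lambda^2 .
\end{equation}
Identity \eqref{second} lets us commute the derivatives:
\[
\partial_1^2g_{ii}=\partial_i^2g_{11}+c_{ii\bar1\bar1}\,\Lambda^2
-c_{11\bar\imath\bar\imath}\,\lambda_i^2 .
\]
For $i\ge2$, the right side is at most $C\Lambda-\kappa\Lambda^2+C\lambda_i^2$, by
\eqref{touch} and \eqref{kappa}. For $i=1$, it is at most $C\Lambda$. So
\eqref{f11} yields
\[
0\le(C\Lambda-\kappa\Lambda^2)\sum_{i\ge2}\frac1{\lambda_i}+C\Lambda^2 .
\]
If $\Lambda\ge2C/\kappa$, this forces $\lambda_i\ge\kappa/(2C)$ for every
$i\ge2$. Then \eqref{det} gives $\Lambda\,(\kappa/2C)^{n-1}\le C_0$, which is
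false if $\Lambda$ was chosen large enough.
\end{proof}

\section{Higher Regularity and Exponential Convergence}\label{sec:conv}

\subsection{Interior Estimates}
Write $Q_r=\{|x|\le r\}\times[t_0-r^2,t_0]$. Because the potential is only local,
we first check that the flow stays in one chart over a cylinder of fixed size.

\begin{lemma}\label{lem:stay}
There are $r_1,C_1>0$ with the following property. If $x_0\in L$, $r\le r_1$, and
$r^2\le t_0<t_*$, then $|T|\le C_1r<r_0$ on $Q_r$, in special coordinates at
$F(x_0,t_0)$.
\end{lemma}

\begin{proof}
While the graph is in the chart, \eqref{pot}, \eqref{det}, and Proposition
\ref{prop:slope} bound $DT$, $D^2u$, and $u_t=f$. For small $r$, the bound on $DT$
keeps the graph over $\{|x|\le r\}$ in the chart at time $t_0$.

Suppose it stays there during $[s,t_0]$, where $s\ge t_0-r^2$. Then
$\zeta=u(\cdot,s)-u(\cdot,t_0)$ satisfies $|\zeta|\le Cr^2$ and $|D^2\zeta|\le C$
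on $\{|x|\le r\}$, so $|D\zeta(0)|\le Cr$ by Taylor's formula. By \eqref{axes},
$D\zeta(0)=T(0,s)$. Hence $|T(\cdot,s)|\le C_1r$ on the ball. If $C_1r_1<r_0$, the
set of such $s$ is both open and closed in $[t_0-r^2,t_0]$.
\end{proof}

Taking $r=|t-t'|^{1/2}$ in the lemma, and using the bound on $DT$, we see that $T$
is uniformly Lipschitz for the parabolic distance $|x-x'|+|t-t'|^{1/2}$. We can
now apply the parabolic Evans-Krylov estimate, in the following form.

\begin{theorem}[\cite{Kr,Wa}; see also {\cite[Chapter XIV]{Lie}}]\label{thm:EK}
Let $\mathcal G(R,x,t)$ be defined for symmetric matrices $R$ and $(x,t)\in Q_r$,
and be concave in $R$. Suppose that $|\mathcal G(0,x,t)|\le A$ and that, for all
$S\ge0$,
\begin{gather*}
A^{-1}\tr S\le\mathcal G(R+S,x,t)-\mathcal G(R,x,t)\le A\tr S,\\
|\mathcal G(R,x,t)-\mathcal G(R,x',t')|\le A\big(|x-x'|+|t-t'|^{1/2}\big).
\end{gather*}
Then a smooth solution of $u_t=\mathcal G(D^2u,x,t)$ with $|u|\le A$ satisfies
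$\|u\|_{C^{2+\alpha,1+\alpha/2}(Q_{r/2})}\le C$, where $\alpha\in(0,1)$ and $C$
depend only on $n$, $A$, and $r$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:2}(i) and (ii)]
The metrics are uniformly equivalent by Proposition \ref{prop:slope}. Fix
$r\le r_1$ with $r^2<t_*$. On $L\times[0,r^2]$ the derivative bounds follow from
smoothness. For $t_0\ge r^2$, work on the cylinder $Q_r$ of Lemma \ref{lem:stay},
and normalize $u(0,t_0)=0$, so that $u$ is bounded.

The matrices $(g_{ij})$ lie in a fixed compact set $\mathcal E$ of positive
definite matrices. The function
\[
\Phi(R)=\min_{G\in\mathcal E}\big\{\ln\det G+\tr(G^{-1}R)-n\big\}
\]
is concave and uniformly elliptic, and it equals $\ln\det$ on $\mathcal E$. So
\eqref{ut} reads
\[
u_t=\Phi\big(D^2u+D_x^2c(x,T)\big)+B(x,T).
\]
Regard $T$ as a given Lipschitz function of $(x,t)$ in the parabolic distance.
Theorem \ref{thm:EK} then bounds $u$ in $C^{2+\alpha,1+\alpha/2}(Q_{r/2})$.

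By \eqref{pot}, $T$ is a smooth function of $(x,Du)$. Thus \eqref{ut} is a smooth
equation for $u$, uniformly parabolic along the solution. Differentiating it and
applying the interior Schauder estimates repeatedly, we bound every derivative of
$u$, and so of $T$, at $(x_0,t_0)$. This proves (i).

If $t_*<\infty$, then by (i) the immersions converge smoothly as $t\uparrow t_*$
to a spacelike Lagrangian immersion into $Z$. Theorem \ref{thm:1} restarts the
flow from it. The two pieces join smoothly, since \eqref{sys} expresses time
derivatives in terms of space derivatives.
\end{proof}

\subsection{The Poincar\'e Inequality and the Limit}

\begin{proof}[Proof of Theorem \ref{thm:2}(iii)]
We may assume that $L$ is connected. Let $a=\int_L\varphi\rho\big/\int_L\rho>0$,
which is constant in time. Let $\mu>0$ be the constant in the Poincar\'e
inequality $\int_L|d\zeta|_m^2\,\rho\ge\mu\int_L\zeta^2\rho$ for functions $\zeta$
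of mean zero with respect to $\rho$. By \eqref{heat} and $g\le\Lambda m$,
\[
\frac{d}{dt}\int_L(\varphi-a)^2\rho=-2\int_Lg^{ij}\varphi_i\varphi_j\,\rho
\le-\frac{2\mu}{\Lambda}\int_L(\varphi-a)^2\rho .
\]
Hence $\|\varphi-a\|_{L^2}\le Ce^{-\mu t/\Lambda}$. The interpolation inequality
$\|\zeta\|_{C^k}^2\le C_k\|\zeta\|_{L^2}\|\zeta\|_{C^{2k+2n}}$ and part (i) give
\[
\|\varphi-a\|_{C^k}\le C_ke^{-\mu t/(2\Lambda)}\qquad\text{for every }k .
\]
By \eqref{vert}, $T_t$ decays at the same rate in every $C^k$. Integrating in
time, $T$ converges exponentially in every $C^k$ to a map $T_\infty$. Its graph is
Lagrangian, and is spacelike by Proposition \ref{prop:slope}. It has
$\varphi\equiv a$, so it is stationary by Proposition \ref{prop:vert}.

It remains to exhibit a calibration. Following \cite{KMW}, take the closed form
\[
\beta=\tfrac12\big(a^{1/2}\rho\,dx+a^{-1/2}\bar\rho\,d\bar x\big).
\]
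Any spacelike $n$-plane is the graph of a linear map $J$, and we orient it by $M$.
In oriented charts, the matrix $W=-(c_{i\bar s})J$ has positive definite symmetric
part $g$. Adding an antisymmetric matrix to $g$ cannot decrease its determinant,
so $\det W\ge\det g>0$. On the graphical basis of the plane,
\begin{align*}
\beta=\tfrac12\big(a^{1/2}\rho+a^{-1/2}\bar\rho\det J\big)
&\ge\sqrt{\rho\bar\rho\det J}\\
&=e^{n\psi}\sqrt{\det W}\ \ge\ e^{n\psi}\sqrt{\det g}.
\end{align*}
The last expression is the volume element of $e^{2\psi}h$, so $\beta$ is a
calibration for spacelike submanifolds. Equality holds when $W$ is symmetric and
$\bar\rho\det J=a\rho$, which is the case along the graph of $T_\infty$.
\end{proof}

\begin{remark}
In the notation of \cite{BWW},
$\beta=\operatorname{Re}(e^{-\mathbf k\theta_\infty}\Omega)$, with constant angle
$\theta_\infty=-\frac12\ln a$. The limit is also locally an optimal map. Indeed,
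let $U$ be a small coordinate ball and $x\in U$. By \eqref{pot}, the function
$u+c(\cdot,T_\infty(x))$ is convex on $U$ and critical at $x$, hence minimal
there. By Kantorovich duality, $T_\infty$ transports $a\rho|_U$ optimally onto
$\bar\rho|_{T_\infty(U)}$.
\end{remark}

\begin{remark}
The same conclusions hold for the parametrization with purely normal velocity.
With $X^i=g^{ij}f_j$, the vector $(0,T_t)-\frac12dF(X)=-\frac12K\,dF(X)$ is
normal. That parametrization is therefore obtained by composing with the flow of
$-X/2$. This vector field is bounded in every $C^k$, and decays exponentially if
$t_*=\infty$, so its flow converges smoothly to a diffeomorphism of $L$.
\end{remark}

\end{document}
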